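# Positively curved exotic spheres in all dimensions $4m-1$ and in every arithmetic progression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that exotic spheres of positive sectional curvature exist in every dimension $n\equiv3\pmod4$ with $n\ge7$, and that their number grows at least exponentially with $n$. We also show that every infinite arithmetic progression contains infinitely many dimensions with a positively curved exotic sphere that bounds no parallelizable manifold. In particular, there are positively curved exotic spheres in infinitely many even dimensions.

## 1. Introduction

Let $\Theta_n$ be the group of oriented homotopy $n$-spheres, and $bP_{n+1}$ the subgroup of those bounding parallelizable manifolds. Let $G=S^3$ be the unit quaternions, and write $G_c$ for $G$ with the conjugation action and base point $1$.

Let $V$ be an orthogonal representation of $G$, and let $f\colon S(V)\to G_c$ be smooth and equivariant. Then $\sigma_f(v)=f(v)^{-1}v$ is a diffeomorphism of $S(V)$. The homotopy sphere
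$$\Sigma_f=D(V)\cup_{\sigma_f}D(V)$$
is called a *star sphere*. The construction goes back to Durán–Rigas [DR] and Sperança [Sp]. We use two known facts, for $n=\dim V\ge7$.

**(S1)** The assignment $f\mapsto\Sigma_f$ is a homomorphism to $\Theta_n$ from the group of equivariant homotopy classes of continuous equivariant maps, under pointwise multiplication [GG2, §2.1]. In particular, multiples of a star sphere are star spheres.

**(S2)** Every star sphere has a metric of positive sectional curvature. This is due to Deng–Hu–Zhang [DHZ, Proposition 5.1], extending He–Liu–Yau [HLY1]. Liu–Liu–Yau [LLY, Theorem A] show that it even has strongly positive curvature.

Fact (S2) is our only input about curvature.

### Previous results

Positively curved exotic spheres were found in dimensions $7$ [HLY1], $8$ and $10$ [GG1], $9$ [CDNZ, HLY2], $11$ [DHZ], $13$ [CDN] and $15$ [CDZ].

Galaz-García [GG2] obtained them in all dimensions $n\equiv3\pmod4$ with $n\geq 11$ and $n\not\equiv255\pmod{256}$. He treated the excluded dimensions below $2^{16}$ by computer. His general argument gives a bounded number of examples per dimension, although computations in individual dimensions give many more.

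Liu–Liu–Yau [LLY] realized the image of the rank-three plumbing pairings, and obtained examples outside $bP_{n+1}$ in dimensions $15$ and $23$.

To my knowledge, the only dimensions $n\not\equiv3\pmod4$ with known examples are $8,9,10,13$. No example of dimension above $23$ was known to lie outside $bP_{n+1}$.

### New results

Let $v_2$ be the $2$-adic valuation, and put
$$e(m)=\begin{cases}m/2-2,& m\text{ even},\\ (m-3)/2-v_2(m-1),& m\text{ odd}.\end{cases}$$

**Theorem A.** *For every $m\ge6$ there is a star sphere whose order in $\Theta_{4m-1}$ is divisible by $2^{e(m)}$. Moreover:*

1. *There is a positively curved exotic sphere in every dimension $n\equiv3\pmod4$ with $n\ge7$.*
2. *For each such $n$, at least $2^{n/8}/n$ elements of $\Theta_n$ admit positive sectional curvature.*
3. *For $m\ge18$, the group $bP_{4m}$ has a subgroup of order $2^{e(m)-5}>1$ all of whose elements admit positive sectional curvature.*

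**Theorem B.** *Let $p\ge5$ be prime and $b=2p^2-2p-2$. There is a star sphere whose class in $\Theta_n/bP_{n+1}$ has order $p$ in each of the following dimensions:*

1. *$n=2p-3+rb$, for $1\le r\le p-2$;*
2. *$n=4p^3-2p^2-6+rb$, for $p\ge7$ and $4\le r\le p-3$.*

The first family contains the dimensions $2p^2-5\equiv1\pmod4$, starting with $45$. The second consists of even dimensions, starting with $1596$.

**Corollary C.** *For all integers $a$ and $M\ge1$, there are infinitely many $n\equiv a\pmod M$ for which some exotic $n$-sphere has positive sectional curvature and bounds no parallelizable manifold.*

*Proof.* Take a large prime $p\equiv1\pmod M$. Modulo $M$, the dimensions in Theorem B are $-1-2r$ and $-4-2r$. As $r$ runs through $M$ consecutive values, these cover every residue. ∎

Theorem B rests on a formula for the framed bordism class of a star sphere (Proposition 2.2).

For Theorem A we change the representation. The obstruction argument of [GG2] loses a factor $4$ for each summand $\mathbb H$, and this cancels the growth of the denominator of the Eells–Kuiper invariant. With two adjoint summands, the extension problem becomes one for the circle group. There we reduce the average loss to $2^{3/2}$.

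## 2. Extensions and framed bordism

Write $S^U$ for the one-point compactification of a representation $U$, so that $S^U=S(\mathbb R\oplus U)$. The group $G$ acts trivially on $\mathbb R^l$, by left multiplication on $\mathbb H$, and by conjugation on $\mathfrak g=\operatorname{Im}\mathbb H$. Thus $G_c\cong S^{\mathfrak g}$. We write $E^\infty$ for stabilization and $\nu$ for the generator of $\pi_3^s=\mathbb Z/24$.

For representations $U,U'$ of a compact Lie group $H$, the sphere $S^{U\oplus U'}$ is the mapping cone of the projection $S(U')_+\wedge S^U\to S^U$. Hence
$$S^{U\oplus U'}/S^U=S(U')_+\wedge S^{\mathbb R\oplus U},\tag{2.1}$$
and we have the following criterion.

**Lemma 2.1.** *A based $H$-map $S^U\to Y$ extends over $S^{U\oplus U'}$ if and only if its pullback to $S(U')_+\wedge S^U$ is equivariantly null-homotopic. If $S(U')=H/K$ and $K$ acts trivially on $U$ and $Y$, this means that the underlying map is null-homotopic.*

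**Proposition 2.2.** *Let $n=\dim V\ge7$. Let $\tilde f\colon S(V\oplus\mathbb H)\to G_c$ be equivariant, with underlying class $[\tilde f]\in\pi_{n+3}(S^3)$, and let $f=\tilde f|_{S(V)}$. Then $\Sigma_f$ has a framing whose bordism class is*
$$\pm E^\infty[\tilde f]\quad\text{modulo }\ \nu\cdot\pi^s_{n-3}.$$

*Proof.* We may assume $\tilde f$ is smooth. Form $\tilde\Sigma=\Sigma_{\tilde f}$ from two copies of $V\oplus\mathbb H$, glued away from the origins by
$$x\mapsto x'=\tilde f(x/|x|)^{-1}x/|x|^2 .$$
Define a quaternionic line bundle over $\tilde\Sigma$ by the transition $h'=\tilde f(x/|x|)^{-1}h$.

Let $x_{\mathbb H}$ be the last component of $x$. The formula $s_0=x_{\mathbb H}/(1+|x|^2)$, used in both charts, defines a section. It vanishes transversally, exactly along $\Sigma_f$.

Let $\chi\ge0$ be a smooth, compactly supported, nonincreasing function on $[0,\infty)$ that equals $1$ on $[0,1]$. Define sections $s_1=\chi(|x|)$ in the first chart and $s_2=\chi(|x'|)$ in the second. They have no common zero. Using projective spaces of left lines, we obtain a map
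$$\Phi=[s_0:s_1:s_2]\colon\tilde\Sigma\to\mathbb HP^2 .$$
We compute its homotopy class in two ways. Let $i\colon S^4\to\mathbb HP^2$ be the bottom cell.

First, $\Phi$ is homotopic to $[0:s_1:s_2]$. In the first chart,
$$s_1^{-1}s_2=\frac{\chi(1/|x|)}{\chi(|x|)}\,\tilde f(x/|x|).$$
So $[s_1:s_2]$ is the suspension of $\tilde f$, and $[\Phi]=\pm i_*E[\tilde f]$.

Second, $\mathbb HP^2$ is the Thom space of the normal bundle of the line $\ell=\{z_0=0\}$. The map $\Phi$ is transverse to $\ell$ with preimage $\Sigma_f$, so it is homotopic to the associated Pontryagin–Thom map. The restriction $\Sigma_f\to\ell$ extends over $\tilde\Sigma\simeq S^{n+4}$ as $[0:s_1:s_2]$, so it is null-homotopic. A null-homotopy deforms the map of normal bundles into a single fibre. This frames the normal bundle of $\Sigma_f$ and gives $\Phi\simeq i\circ c$, where $c\colon\tilde\Sigma\to S^4$ is the framed collapse.

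The complement of a point in $\tilde\Sigma$ is diffeomorphic to $\mathbb R^{n+4}$. Hence $E^\infty[c]$ is the framed bordism class of $\Sigma_f$. Finally, $\mathbb HP^2=S^4\cup_\nu e^8$, so the kernel of $i_*$ on $\pi^s_{n+4}$ is $\nu\cdot\pi^s_{n-3}$. ∎

Recall that framed bordism defines a homomorphism $\Theta_n\to\pi_n^s/\operatorname{im}J$ with kernel $bP_{n+1}$ [KM].

## 3. Proof of Theorem B

Fix a prime $p\ge5$, and put $q=2p-2$ and $b=pq-2$. We use the following results, all localized at $p$. For (H1)–(H3) see [T] and [R, Chapter 1 and §4.4].

**(H1)** For $0<j<b$, the group $\pi^s_j$ vanishes unless $j\equiv-1\pmod q$. We have $\pi^s_{q-1}=\mathbb Z/p\{\alpha_1\}$ and $\pi^s_b=\mathbb Z/p\{\beta_1\}$, and $\alpha_1$ is detected by $P^1$. The image of $J$ lies in degrees $\equiv-1\pmod q$.

**(H2)** For odd $N$, stabilization $\pi_{N+j}(S^N)\to\pi_j^s$ is an isomorphism when $j<(N+1)(p-1)-2$. For even $N$, we have $\pi_i(S^N)\cong\pi_{i-1}(S^{N-1})\oplus\pi_i(S^{2N-1})$.

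**(H3)** (Toda) $\alpha_1\beta_1^r\ne0$ for $r<p$.

**(H4)** (Lee [L]) For $p\ge7$ and $r\le p-3$, we have $\alpha_1\beta_1^r\gamma_2\ne0$. Here $\gamma_2$ is the Greek letter element of degree $4p^3-2p^2-2p-3$.

We say that a map of spheres *has type* $x$ if the $p$-component of its stable class is a unit multiple of $x$.

Write $H^*(\mathbb HP^d;\mathbb F_p)=\mathbb F_p[u^2]/(u^{2d+2})$, where $\pm u$ are the Chern roots of the Hopf bundle. A $G$-map $S(\mathbb H^{d+1})_+\wedge S^{U_1}\to S^{U_0}$ is the same as a fibrewise based map between the associated sphere bundles over $\mathbb HP^d$.

**Lemma 3.1.** *There is a based $G$-map $S^{\mathbb R^2\oplus\mathbb H^{(p-1)/2}}\to G_c$ of type $\alpha_1$.*

*Proof.* Start with the composite $S^{\mathbb R^2\oplus\mathbb H}\to G_+\wedge S^3\to G_c$ of (2.1) with $(g,x)\mapsto gxg^{-1}$. For $1\le i<(p-1)/2$, the group $\pi_{2+4i}(S^3)$ is finite of order prime to $p$. By Lemma 2.1, a pointwise power with exponent prime to $p$ extends to $S^{\mathbb R^2\oplus\mathbb H^{(p-1)/2}}$.

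Suppose the resulting class in $\pi_{2p}(S^3)$ had trivial $p$-component. We could then extend once more. By (2.1) we would obtain a fibrewise map $S^3\to S^{\mathfrak g}$ over $\mathbb HP^{(p-1)/2}$ of degree prime to $p$. This is impossible: $P^1$ kills the Thom class of the trivial bundle, but multiplies that of the adjoint bundle by $(2u)^{p-1}\ne0$. ∎

The next lemma is an equivariant form of Toda's description of $\beta_1$ as a $p$-fold bracket of $\alpha_1$.

**Lemma 3.2.** *Let $U_0=\mathbb R^{l_0}\oplus\mathbb H^{j_0}$ have even dimension $N$. Assume either that $N=2p$ and $l_0=2$, or that $N\ge2p^2-2$. Then there is a based $G$-map $S^{\mathbb R^l\oplus\mathbb H^j}\to S^{U_0}$ of type $\beta_1$ with $1\le j\le(p^2-1)/2$.*

*Proof.* Choose $0\le j_1\le p-1$ with $2(j_1-j_0)\equiv-1\pmod p$. Put
$$l=N+q-2-4j_1\ge0,\qquad U'=\mathbb R^l\oplus\mathbb H^{j_1},\qquad U_1=\mathbb R\oplus U',\qquad d=(p-1)^2/2 .$$
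Since $\dim U_1=N+q-1$, there is an ordinary map $S^{U_1}\to S^{U_0}$ representing $\alpha_1$. It induces a $G$-map
$$g_1\colon S^{U'\oplus\mathbb H}\to G_+\wedge S^{U_1}\to S^{U_0},$$
which is constant on $S^{U'}$.

Suppose that $g_i\colon S^{U'\oplus\mathbb H^i}\to S^{U_0}$ has been constructed, with $i<d$. Its underlying class lies in the finite group $\pi_{N+t}(S^N)$, where $t=q-2+4i$ is even and less than $b$. This group has no $p$-torsion:

- The first summand in (H2) is stable, and vanishes by (H1).
- The second summand has stem $t-N+1$. This is negative if $N\ge2p^2-2$. If $N=2p$ it equals $4i-3\not\equiv-1\pmod q$, so (H1) and (H2) apply.

We can therefore make $g_i$ null-homotopic by composing with an equivariant self-map of degree prime to $p$. If $N>2p$, then $l>0$, and we precompose with such a map in a trivial coordinate. If $N=2p$, we use a trivial coordinate of the target. There, an element of order $k$ is killed by an iterate of the degree $k$ map, because the telescope of that map is $S^N[1/k]$. Lemma 2.1 now gives an extension $g_{i+1}$.

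The map $g_d$ has stem $b$, and $j=j_1+d\le(p^2-1)/2$. Suppose that its stable class has trivial $p$-component. After trivial suspensions and a further multiplication prime to $p$, it extends once more. By (2.1) we obtain a stable fibrewise map $S^{U_1}\to S^{U_0}$ over $\mathbb HP^d$ that has type $\alpha_1$ on each fibre. Equivalently, we obtain a map $X\to S^0$ of type $\alpha_1$ on the bottom cell, where $X$ is the Thom spectrum of $U_1-U_0$ over $\mathbb HP^d$.

Let $\vartheta$ be the Thom class of $X$. The choice of $j_1$ gives
$$P^1(u^a\vartheta)=(a-1)u^{a+p-1}\vartheta,\qquad\text{so}\qquad (P^1)^{p-1}\vartheta=(p-1)!\,u^{2d}\vartheta\ne0 .$$
In the cofibre of $X\to S^0$, the operation $P^1$ sends the bottom class to a unit multiple of the suspension of $\vartheta$. So $(P^1)^p\ne0$ there, contradicting the Adem relation $(P^1)^p=0$. Hence $g_d$ has type $\beta_1$. ∎

*Proof of Theorem B.* Compose the map of Lemma 3.1 with $r\geq1$ successive maps from Lemma 3.2. This is allowed because $2p+b=2p^2-2$. We obtain a $G$-map $f_r\colon S^{\mathbb R^l\oplus\mathbb H^j}\to G_c$ of type $\alpha_1\beta_1^r$, where
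$$l+4j=2p+rb,\qquad 4\le4j\le2p+b .$$
In particular $l\ge(r-1)b$.

Suppose that $p\ge7$ and $r\ge4$. Then
$$|\gamma_2|=4p^3-2p^2-2p-3<6p^3-12p^2+4=3b(p-1)-2 .$$
By (H2), $\gamma_2$ desuspends to $S^{3b-1}$, so it is represented by a map $S^{l+|\gamma_2|}\to S^l$. Precomposing $f_r$ with this map in the trivial coordinates gives a $G$-map of type $\alpha_1\beta_1^r\gamma_2$.

In both cases the source representation contains $\mathbb H$, so Proposition 2.2 applies. Since $\nu$ vanishes at $p$, we obtain framed star spheres whose bordism classes have $p$-components that are unit multiples of $\alpha_1\beta_1^r$ and $\alpha_1\beta_1^r\gamma_2$. Their dimensions are those in the statement.

In the stated ranges these classes are nonzero, by (H3) and (H4). Their degrees are not $\equiv-1\pmod q$: the first is $\equiv-1-2r$, and the second is even. So they remain nonzero modulo $\operatorname{im}J$. A suitable multiple of each star sphere has order $p$ in $\Theta_n/bP_{n+1}$. ∎

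## 4. Circle-equivariant maps with a small power of 2 in the degree

Let $T\subset G$ be the unit complex numbers, and let $\mathbb C_1,\mathbb C_2$ be its representations of weights $1$ and $2$. As $T$-representations, $\mathbb H=\mathbb C_1^2$ and $\mathfrak g=\mathbb R\oplus\mathbb C_2$.

Let $W$ be a sum of copies of $\mathbb C_1$ and $\mathbb C_2$ whose first summand is $\mathbb C_2$. A *$W$-map* is a based $T$-map $o\colon S^{\mathbb R^2\oplus W}\to G_c$ that is constant on $S^{\mathbb R^2}$. By (2.1), it is the same as a $T$-map
$$\theta\colon S^3\times S(W)\to G_c,\qquad\theta(\infty,w)=1,$$
where $T$ acts trivially on $S^3=\mathbb R^3\cup\infty$.

The *degree* of a $W$-map is the degree of $\theta(\cdot,w)$. It is independent of $w$, so it can be read off on the first summand. It is additive under pointwise multiplication.

**Proposition 4.1.** *Let $s\ge1$ and $W=\mathbb C_2\oplus\mathbb C_1^{2s}$. There is a $W$-map of degree $k$ with $v_2(k)=\lceil3s/2\rceil+1$.*

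We first recall an argument of James [J]. Let $\eta_3$ generate $\pi_4(S^3)=\mathbb Z/2$.

**Lemma 4.2.** *Let $X_0$ be a finite $2$-connected suspension, and let $x\in[\Sigma X_0,S^3]$. Some odd multiple of $2x$ equals $\eta_3\circ\Sigma z$ for a map $z\colon X_0\to S^3$. Hence some odd multiple of $4x$ is zero.*

*Proof.* Localize at $2$ and use James's fibration $S^2\to\Omega S^3\xrightarrow{H}\Omega S^5$. Let $\rho$ be a reflection of $S^2$. Naturality gives
$$H\circ\Omega\Sigma\rho\simeq\Omega\Sigma(\rho\wedge\rho)\circ H\simeq H .$$
The map $\Sigma\rho$ is homotopic to group inversion, so $H_*(-x)=H_*(x)$. Since $X_0$ is a suspension, $H_*$ is additive, and thus $H_*(2x)=0$. So $2x$ is the suspension of a map $X_0\to S^2$. That map lifts through the Hopf fibration because $H^2(X_0)=0$. The last claim follows from $2\eta_3=0$. ∎

**Lemma 4.3.** *A $\mathbb C_2^j$-map of degree $k$ yields a $\mathbb C_2^{j+1}$-map whose degree is an odd multiple of $4k$ if $j$ is even, and an odd multiple of $2k$ if $j$ is odd.*

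*Proof.* The action factors through $\bar T=T/\{\pm1\}=S(\mathbb C_2)$. By Lemma 2.1, it suffices to kill the underlying class in $\pi_{2j+2}(S^3)$. For even $j$, use Lemma 4.2. For $j=1$, use $\pi_4(S^3)=\mathbb Z/2$.

Let $j\ge3$ be odd. For an ordinary based map $z\colon S^{2j+1}\to S^3$, define a $\mathbb C_2^j$-map
$$o_z\colon S^{\mathbb R^2\oplus\mathbb C_2^j}\longrightarrow\bar T_+\wedge S^{\mathbb R^3\oplus\mathbb C_2^{j-1}}\longrightarrow G_c,\qquad(t,x)\mapsto t\,z(t^{-1}x)\,t^{-1}.$$
The first arrow is (2.1). The map $o_z$ is constant on $S^{\mathbb R^2\oplus\mathbb C_2^{j-1}}$, so it has degree $0$.

We claim that its underlying class is $\eta_3\circ\Sigma z$. Since $j-1$ is even, the loop of rotations given by $\bar T$ is null-homotopic in $SO(2j+1)$. So the second arrow is nonequivariantly homotopic to
$$(t,x)\mapsto t\,z(x)\,t^{-1}=[t,z(x)]\cdot z(x).$$
The factor $z(x)$ contributes zero, because the composite $S^{\mathbb C_2}\to\bar T_+\wedge S^1\to S^1$ is null-homotopic. The commutator factors through $\bar T\wedge S^{2j+1}$, onto which the first arrow has degree $\pm1$. The commutator map $\bar T\wedge S^3\to S^3$ is the $J$-image of the generator of $\pi_1SO(3)$, which is $\eta_3$. This proves the claim.

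Let $o$ be the given map. By Lemma 4.2, the product $o^{2a}o_z^{-1}$ is null-homotopic for some odd $a$ and some $z$. It has degree $2ak$, and it extends. ∎

**Lemma 4.4.** *Suppose that $W_0$ has first summand $\mathbb C_2$ and contains an odd number of copies of $\mathbb C_1$. A $(W_0\oplus\mathbb C_2^2)$-map of degree $k$ yields a $(W_0\oplus\mathbb C_1^4)$-map whose degree is an odd multiple of $k$.*

*Proof.* Put $U=\mathbb R^2\oplus W_0\oplus\mathbb C_1^2$ and $U'=\mathbb R^2\oplus W_0\oplus\mathbb C_2^2$. Apply the squaring map $\mathbb C_1\to\mathbb C_2$, $z\mapsto z^2/|z|$, to the last two summands. This gives a $T$-map $\phi\colon S^U\to S^{U'}$ of ordinary degree $4$. If $o$ is the given map, then $o\phi$ is a $(W_0\oplus\mathbb C_1^2)$-map of degree $k$. We show that an odd power of it extends over $S^{U\oplus\mathbb C_1^2}$.

Identify $S(\mathbb C_1^2)$ with $G$. A $T$-map $\psi\colon G_+\wedge S^U\to G_c$ corresponds to the ordinary map
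$$X=G_+\wedge_TS^U\to S^3,\qquad[g,x]\mapsto g^{-1}\psi(g,x)g .$$
Define $X'$ in the same way from $U'$. The obstruction of Lemma 2.1 for $o\phi$ is then a composite $X\xrightarrow{\bar\phi}X'\to S^3$, where $\bar\phi$ is induced by $\phi$.

The spaces $X$ and $X'$ are Thom spaces of oriented bundles over $S^2$ of the same rank $N\geq10$. By the parity assumption, both bundles have $w_2\ne0$. So they are isomorphic, and an oriented isomorphism gives a homeomorphism
$$h\colon X\to X'\simeq S^N\cup_\eta e^{N+2}.$$
Since $\eta^2$ dies in $X'$, the Hurewicz map is injective on $\pi_{N+2}(X')$. Hence maps $X\to X'$ are determined by their degrees on the two cells. By the Thom isomorphism, $\bar\phi$ has degree $4$ on both, so $\bar\phi\simeq4h$.

The obstruction is therefore divisible by $4$ in $[X,S^3]$. By Lemma 4.2 it has odd order. ∎

*Proof of Proposition 4.1.* Put $i=\lfloor s/2\rfloor$. The formula $\theta(a,t)=tat^{-1}$, for $t\in\bar T$, defines a $\mathbb C_2$-map of degree $1$.

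Apply Lemma 4.3 for $j=1,\dots,2i+1$. This gives a $\mathbb C_2^{2i+2}$-map whose degree has valuation $(i+1)+2i=3i+1$. Precompose with the squaring map on the last summand to obtain a $(\mathbb C_2^{2i+1}\oplus\mathbb C_1)$-map. Then apply Lemma 4.4 $i$ times. We obtain a $(\mathbb C_2\oplus\mathbb C_1^{4i+1})$-map whose degree still has valuation $3i+1$.

If $s=2i$, restrict this map. If $s=2i+1$, Lemmas 4.2 and 2.1 extend a power of it over one more $\mathbb C_1$, with valuation $3i+3$. ∎

## 5. The Eells–Kuiper invariant

Put
$$t_m=-\frac1{2^{2m+1}(2^{2m-1}-1)},\qquad\mathcal N_m=\hat A_m-t_mL_m .$$
The polynomial $\mathcal N_m$ does not involve $p_m$. Let $a_m=1$ for even $m$ and $a_m=2$ for odd $m$. If a homotopy $(4m-1)$-sphere $\Sigma$ bounds a spin manifold $C$, its Eells–Kuiper invariant is
$$\mu(\Sigma)=\frac{\mathcal N_m[C]+t_m\operatorname{sign}C}{a_m}\in\mathbb Q/\mathbb Z .$$
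It is independent of $C$ and additive under connected sum [EK].

Fix $m\ge3$, and set
$$s=m-2,\qquad U=\mathfrak g\oplus\mathfrak g\oplus\mathbb H^s,\qquad V=\mathbb R\oplus U,\qquad W=\mathbb C_2\oplus\mathbb C_1^{2s}.$$
Then $n=\dim V=4m-1$. For $s=0$, this would be the representation of the Gromoll–Meyer sphere.

Write $v_1$ for the first $\mathfrak g$-coordinate. As a $T$-representation, $\mathfrak g\oplus\mathbb H^s=\mathbb R\oplus W$. So the subset $\{v_1\ne0\}$ of $U$ is $G\times_T(\mathbb R_{>0}\times\mathbb R\times W)$. The part where the $W$-coordinate is also nonzero is
$$\mathbb R^3\times Y,\qquad Y=G\times_TS(W).$$

Let $\theta$ be a $W$-map of degree $k$. After an equivariant homotopy, we may assume that $\theta$ is smooth, that it equals $1$ near $\{\infty\}\times S(W)$, and that near $S(\mathbb C_2)$ it factors through the radial projection to $S(\mathbb C_2)$.

Define a $G$-map $f\colon S^U\to G_c$ by
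$$f(a,[g,w])=g\,\theta(a,w)\,g^{-1}\quad\text{on }\mathbb R^3\times Y,$$
and $f=1$ elsewhere. Then $\sigma_f$ is compactly supported in $\mathbb R^3\times Y$, where it equals
$$\psi(a,[g,w])=(a,[g\,\theta(a,w)^{-1},w]).\tag{5.1}$$

Define power series $A$ and $h$ by
$$A\bigl(4\sinh^2(u/2)\bigr)=\frac{\sinh u}u,\qquad h(\tanh^2u)=\frac{\tanh u}u .$$
Writing $[z^m]$ for the coefficient of $z^m$, put
$$c_m=[z^m]\,\frac{1+A(z)}{1+z/4},\qquad d_m=[\tau^m]\,(1+\tau)h(\tau).$$

**Proposition 5.1.** $\displaystyle\mu(\Sigma_f)=\pm\frac{k}{2a_m}\,(c_m-t_md_m)$.

The proof adapts the fillings of [DHZ, CDZ, GG2]. Our action is not semifree, so the filling is an orbifold and must be resolved. Cohomology is rational unless stated otherwise. Pontryagin classes of orbifolds are defined by Chern–Weil forms.

*Proof.* **Step 1: a surgery.** Let $F_1=G\times_TD(W)$, so that $\partial F_1=Y$.

The sphere $\Sigma_f$ is obtained from $S^V$ by cutting along the hyperplane $U$ and regluing by $\sigma_f$. The subset $\{v_1\ne0\}$ of $V$ is the vector bundle $G\times_T(\mathbb R^3\oplus W)$, an open tubular neighbourhood of a standard $S^2$. The support of $\sigma_f$ lies in a disc subbundle, whose complement in $S^V$ is $D^3\times S^{n-3}$.

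Replace this complement by a second copy of the disc bundle. This is a surgery on $S^{n-3}$, and it turns $S^V$ into
$$G\times_TS(\mathbb R^4\oplus W)=(D^4\times Y)\cup(S^3\times F_1).$$
In this manifold, the locus with nonzero $W$-coordinate is the product of an open $4$-cell with $Y$. The regluing takes place over an embedded $3$-disc in that cell, which we may move into $\partial D^4$ by an isotopy. So the same surgery turns $\Sigma_f$ into
$$M=(D^4\times Y)\cup_\psi(S^3\times F_1).$$
Conversely, $\Sigma_f$ is obtained from $M$ by surgery on a $2$-sphere. The cohomology of $M$ lies in degrees $0,2,n-2,n$.

**Step 2: an orbifold filling.** Let $T$ act on an extra copy of $\mathbb H$ by $v\mapsto vt^{-1}$, and put $F=S(\mathbb H\oplus W)/T$. This is the weighted projective space $\mathbb P(2,1,\dots,1)$ of complex dimension $2s+2$, with its complex orientation. It decomposes as
$$F=F_0\cup_YF_1,\qquad F_0=D(\mathbb H)\times_TS(W).$$
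Formula (5.1) extends to $S^3\times F_0$ by allowing $g\in D(\mathbb H)$. Gluing along $S^3\times F_0$, we obtain an orbifold
$$Z=(D^4\times F_0)\cup_\psi(D^4\times F),\qquad\partial Z=M .$$
It maps to $S^4$, and we orient it by $S^4$ and $F$.

The two copies of $D^4\times F_0$ form the disc bundle of a left quaternionic line orbibundle $\xi$ over $B=S^4\times\mathbb P(W)$, where $\mathbb P(W)=S(W)/T$. Thus $Z\simeq B\cup_{\mathbb P(W)}F$.

By Mayer–Vietoris, $H^*(Z)$ injects into $H^*(B)\oplus H^*(F)$ and has the basis
$$u^j\quad(0\le j\le2s+2),\qquad yu^j\quad(0\le j\le2s).$$
Here $u$ restricts to $c_1(\mathcal O(1))$, and $y$ is the pullback of the orientation class of $S^4$. Put $x=u^2$.

Over $\mathbb P(W)$, the bundle $\xi$ is $\mathcal O(1)^2$. Over $S^4\times\{\mathrm{pt}\}$, it is clutched by a map of degree $\pm k$. Its Euler class is therefore
$$\epsilon=x+\kappa y,\qquad\kappa=\pm k .$$
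A quaternionic line bundle has total Pontryagin class $(1-c_2)^2$, where $c_2=\pm\epsilon$. Restriction to $\mathbb P(W)$ fixes the sign, and gives $p(\xi)=(1+\epsilon)^2$. Hence
$$p(Z)=(1+4x)(1+x)^{2s}(1+x+\kappa y)^2,\tag{5.2}$$
because both sides have the same restrictions to $B$ and to $F$.

**Step 3: characteristic numbers of $Z$.** For $4\le i\le4m-4$, the map $H^i(Z,M)\to H^i(Z)$ is an isomorphism. So monomials of degree $4m$ in $x$ and $y$ can be evaluated on $[Z,M]$, by lifting any one factor.

The relative lift of $\epsilon$ is the Thom class of $B$. Since $\int_{\mathbb P(W)}u^{2s}=\frac12$, we have $\langle\epsilon x^{m-2}y\rangle=\frac12$ and $\langle\epsilon x^{m-1}\rangle=0$. Together with $y^2=0$, this gives
$$\langle x^{m-1}y\rangle=\tfrac12,\qquad\langle x^m\rangle=-\tfrac\kappa2 .\tag{5.3}$$
The middle cohomology has the basis $u^m,\ yu^{m-2}$. The second class has square $0$ and pairs to $\frac12$ with the first. So $\operatorname{sign}Z=0$.

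Let $K$ be the multiplicative sequence of a power series $Q(x)$. Let $K_m[Z]$ denote the value of $K_m$ on the formal expression (5.2), computed by (5.3). Since $Q(x+\kappa y)^2=Q^2+\kappa y\,(Q^2)'$,
$$K_m[Z]=-\frac\kappa2\,[x^m]\;Q(4x)\,Q^{2m-4}\bigl(Q^2-x(Q^2)'\bigr).$$
Write this coefficient as a residue and substitute $\tau=x/Q(x)^2$. Then $Q^4\,d\tau=(Q^2-x(Q^2)')\,dx$, so
$$K_m[Z]=-\frac\kappa2\,[\tau^m]\,\frac{Q(4x)}{Q(x)^2}.$$
For the $L$-genus, $Q=u/\tanh u$ and $\tau=\tanh^2u$. For the $\hat A$-genus, $Q=u/(2\sinh(u/2))$ and $\tau=z=4\sinh^2(u/2)$. The double-angle formulas give
$$L_m[Z]=-\frac\kappa2\,d_m,\qquad\hat A_m[Z]=-\frac\kappa2\,[z^m]\frac{A(z)}{1+z/4}.\tag{5.4}$$
The formal top-degree term of (5.2) cancels in $\mathcal N_m$. So $\hat A_m[Z]-t_mL_m[Z]$ is the relative Pontryagin number $\mathcal N_m[Z]$.

**Step 4: a spin resolution.** The only singular point of $F$ is $[\mathbb C_2]$, so the singular set of $Z$ is a $4$-sphere. By our normalization of $\theta$, it has a neighbourhood $D(\omega)/\{\pm1\}$, where $\omega=\underline{\mathbb R}^{4s}\oplus\xi_0$. Here $\xi_0$ is the quaternionic line bundle over $S^4$ clutched by $\theta(\cdot,w_0)^{-1}$, for a point $w_0\in S(\mathbb C_2)$.

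Give $\xi_0$ the complex structure of left multiplication by $i$. Since $s\ge1$, we can choose an orthogonal complex structure on $\mathbb R^{4s}$ so that the complex orientation of $\omega$ agrees with the orientation coming from $F$. The Chern roots of $\omega$ are $0,\dots,0,\pm\rho$, where $\rho^2=\kappa y$.

Let $R=S(\omega\oplus\mathbb C)/S^1$, where the circle acts with weight $1$ on $\omega$ and weight $2$ on $\mathbb C$. This is a bundle over $S^4$ with fibre $\mathbb P(2,1,\dots,1)$. Its singular set has the same oriented neighbourhood $D(\omega)/\{\pm1\}$. Remove these neighbourhoods from $Z$ and from $-R$, and glue. We obtain a smooth oriented manifold $Z^\#$ with boundary $M$.

We check that $Z^\#$ is spin. Let $F^\circ$ be $F$ with a conical neighbourhood of its singular point removed. It is the disc bundle of $\mathcal O(2)\to\mathbb CP^{2s+1}$, which has even first Chern class and so is spin.

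Our operation replaces $F$ by $F^\#=F^\circ\cup-F^\circ$. By our choice of complex structure, the gluing is induced by an element of $SO(4s+4)$. So $F^\#$ is the double of $F^\circ$, and it is spin. Up to homotopy, $Z^\#$ is obtained from $D^4\times F^\#$ by attaching cells of dimension at least $4$. Hence $Z^\#$ is spin.

The middle cohomology of $R$ has rank two and contains the nonzero isotropic class $yu^{m-2}$, so $\operatorname{sign}R=0$. Additivity of signatures and of Chern–Weil integrals gives
$$\operatorname{sign}Z^\#=0,\qquad\mathcal N_m[Z^\#]=\mathcal N_m[Z]-\mathcal N_m[R].\tag{5.5}$$

**Step 5: characteristic numbers of $R$.** Stably, $TR$ has the Chern roots $2u$, $u+\rho$, $u-\rho$, and $2s$ copies of $u$. To integrate a class over the fibre, one divides it by the product of these roots and sums the residues in $u$.

Put $\varphi(u)=u/Q(u^2)$. Then $K_m[R]=\kappa\,[\rho^2]I(\rho)$, where $I(\rho)$ is the sum of the residues at $u=0,\pm\rho$ of
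$$\frac{du}{\varphi(2u)\,\varphi(u)^{2s}\,\varphi(u+\rho)\,\varphi(u-\rho)} .$$
We treat $\rho$ as a small complex number and integrate around a period strip.

For $\varphi=\tanh$, the integrand has period $\pi i$ and tends to $\pm1$ as $\operatorname{Re}u\to\pm\infty$. There are no other poles in the strip, because $\coth^{2s}u$ cancels the pole of $\coth2u$ at $\pi i/2$. So $I(\rho)$ is constant.

For $\varphi(u)=2\sinh(u/2)$, the integrand has period $2\pi i$ and decays at both ends. The only other pole is at $\pi i$, with residue $-\frac12(2i)^{-2s-2}\cosh^{-2}(\rho/2)$. Thus
$$I(\rho)=\tfrac12\left(-\tfrac14\right)^{s+1}\left(1-\tfrac14\rho^2+\cdots\right).$$
We conclude that
$$L_m[R]=0,\qquad\hat A_m[R]=\frac\kappa2\left(-\frac14\right)^m=\frac\kappa2\,[z^m]\frac1{1+z/4}.\tag{5.6}$$

**Step 6: conclusion.** By Step 1, attaching a $3$-handle to $Z^\#$ gives a manifold $C$ with boundary $\pm\Sigma_f$. It is spin, because $H^2(C;\mathbb Z/2)$ injects into $H^2(Z^\#;\mathbb Z/2)$. The handle does not change cohomology in degrees at least $4$, and relative classes on $Z^\#$ extend by zero. So the signature and $\mathcal N_m$ are unchanged. Equations (5.4)–(5.6) now give
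$$\operatorname{sign}C=0,\qquad \mathcal N_m[C]=-\frac\kappa2\,(c_m-t_md_m).\qquad∎$$

For example, $c_3-t_3d_3=-7/(12\cdot31)$ and $c_4-t_4d_4=7/(12\cdot127)$.

## 6. Proof of Theorem A

The use of double-angle identities to control $2$-adic valuations comes from [GG2, §5].

**Lemma 6.1.** *For $m\ge3$, we have $v_2(c_m)\ge1-m$ and $v_2(d_m)=6+v_2(m-1)$.*

*Proof.* Put $w=z/2=\cosh u-1$ and $\tilde A(w)=A(2w)$. The classical expansion
$$\frac u{\sinh u}=\sum_{j\ge0}(-1)^j\frac{j!}{1\cdot3\cdots(2j+1)}\,w^j$$
shows that $\tilde A\in1+w\,\mathbb Z_{(2)}[[w]]$. Doubling $u$ gives $\tilde A(2w(2+w))=(1+w)\tilde A(w)$. Hence
$$(1+w)\bigl(1+\tilde A(w)\bigr)=(2+w)+\bigl(\tilde A(2w(2+w))-1\bigr)\in(2+w)\,\mathbb Z_{(2)}[[w]].$$
So $(1+\tilde A)/(1+w/2)$ lies in $2\,\mathbb Z_{(2)}[[w]]$. Its $w^m$-coefficient is $2^mc_m$, which proves the first claim.

Next, $1/h=\sum_j\tau^j/(2j+1)\equiv1/(1+\tau)\pmod4$. So the coefficients $h_j$ of $h$ satisfy $v_2(h_j)\ge2$ for $j\ge2$. Also $h_2=-4/45$. Doubling $u$ gives $h(\tau)=(1+\tau)\,h\bigl(4\tau/(1+\tau)^2\bigr)$. Therefore, for $m\ge3$,
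$$d_m=[\tau^m]\sum_{j\ge0}4^jh_j\,\tau^j(1+\tau)^{2-2j}=\sum_{j=2}^m(-1)^{m-j}\,4^jh_j\binom{m+j-3}{2j-3}.$$
The term $j=2$ has valuation $6+v_2(m-1)$.

For $j\ge3$, the numerator $(m+j-3)\cdots(m-j+1)$ of the binomial coefficient contains the factor $m-1$. Legendre's formula gives $v_2((2j-3)!)\le2j-5$. So the $j$-th term has valuation at least
$$2j+2+v_2(m-1)-(2j-5)=7+v_2(m-1).\qquad∎$$

*Proof of Theorem A.* Let $m\ge6$, so that $m>4+v_2(m-1)$. By Lemma 6.1,
$$v_2(t_md_m)=-2m+5+v_2(m-1)<1-m\le v_2(c_m).$$
Thus $v_2(c_m-t_md_m)=-2m+5+v_2(m-1)$.

Proposition 4.1, with $s=m-2$, provides a degree $k$ with $v_2(k)=\lceil3m/2\rceil-2$. By Proposition 5.1, $\mu(\Sigma_f)$ is represented by a rational number of valuation
$$\bigl(\lceil3m/2\rceil-2\bigr)-1-v_2(a_m)-2m+5+v_2(m-1)=-e(m).$$
Since $\mu$ is additive, $2^{e(m)}$ divides the order of $\Sigma_f$. By (S1) and (S2), all multiples of $\Sigma_f$ admit positive sectional curvature.

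(1) We have $e(m)\ge1$ for all $m\ge10$. The cases $3\le m\le9$ are contained in [GG2, Corollary B], and $m=2$ is [HLY1].

(2) For $m\ge6$ we have $2^{e(m)}\ge2^{m/2}/(3m)\ge2^{n/8}/n$. For smaller $m$ the asserted bound is less than $1$.

(3) By Lemmas 4.2 and 2.1, there is an odd $a$ such that $f^{4a}$ extends to a $G$-map $\tilde f$ on $S^{U\oplus\mathbb H}$. By Proposition 2.2, $4a\,\Sigma_f$ has a framing with class $\pm E^\infty[\tilde f]+\nu x$ for some $x\in\pi^s_{n-3}$. An odd multiple of $8$ kills this class, by Lemma 4.2 and $24\nu=0$. So an odd multiple of $32\,\Sigma_f$ lies in $bP_{4m}$. For $m\ge18$ we have $e(m)\ge6$, and the order of this multiple is divisible by $2^{e(m)-5}$. ∎

These results do not decide whether every element of $bP_{4m}$, or every Kervaire sphere, admits positive sectional curvature.
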